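\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\crefname{maintheorem}{Main Theorem}{Main Theorems}
\crefname{observation}{Observation}{Observations}

\newcommand{\br}{\textsc{Bounded Resilience}}
\newcommand{\sbr}{\textsc{Bounded Skipping Resilience}}
\newcommand{\nae}{\textsc{Monotone NAE-3-Sat}}
\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{.92\textwidth}{\textsc{#1}\\
\textit{Input:} #2\\ \textit{Question:} #3}}\end{center}}

\title{Bounded Network Resilience is NEXP-Complete}
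\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Routers recover from link failures by following rules that are installed in advance. Such a rule may look at the target of a packet, the link on which it arrived, and the failed links at the router, but at nothing else. A set of rules is \emph{$f$-resilient} if, after any~$f$ or fewer link failures, it delivers every packet whose source is still connected to the target. One failure can always be tolerated. At the other extreme, Bentert and Schmid recently showed how to decide in linear time whether a network can tolerate arbitrarily many failures. The complexity of all cases in between was open.

We settle these cases. Deciding whether $f$-resilient rules exist is NP-complete for every fixed~$f \geq 2$, and it is NP-hard to distinguish $n$-node networks that tolerate~$n^{1-\varepsilon}$ failures from those that do not tolerate three. If~$f$ is part of the input, then the problem is NEXP-complete, so it unconditionally has no polynomial-time algorithm. For rules given by priority lists, known as \emph{skipping}, it is $\Sigma_2^p$-complete. We also construct a network in which skipping tolerates fewer failures than general rules do. For bounded failures, this answers the open question whether skipping costs resilience.

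Bentert and Schmid showed that links whose endpoints form a separator are irrelevant for perfect resilience. With a bounded number of failures, such links are still harmless for the routing, but they are expensive to remove. We use them to build one-way streets in an undirected network.
\end{abstract}

\tableofcontents

\section{Introduction}

When a link in a communication network fails, packets are lost until traffic is moved to another route. Spreading the news of the failure and recomputing routes is slow. Networks therefore install failover rules ahead of time, which allow each node (router) to react on its own. These rules are static and local. The link on which a node forwards a packet depends only on the target of the packet, the link on which the packet arrived (the \emph{in-port}), and the set of failed links at that node.

An operator who configures such rules faces a basic question: how many simultaneous failures can this network be made to survive? Rules are called \emph{$f$-resilient} if they deliver a packet whenever at most~$f$ links fail and a path to the target remains. They are \emph{perfectly resilient} if this holds for every~$f$. We summarize what is known about these notions.
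\begin{itemize}
\item Feigenbaum et al.~\cite{FGP12} showed that $1$-resilience can always be achieved and that perfect resilience cannot. Chiesa et al.~\cite{CNM17} showed that already $2$-resilience can be impossible, but that it is achievable in all $3$-link-connected graphs. Two failures can also be tolerated if the rules may depend on the source~\cite{DFS23}. Without this ability, the case of two failures was studied further by van den Akker and Foerster~\cite{AF24}.

\item Bentert and Schmid~\cite{BS26} characterized perfect resilience by four forbidden rooted minors. They decide it in linear time and construct the rules in polynomial time. For networks that are not perfectly resilient, which include all connected non-planar ones, this does not determine how many failures can be tolerated.

\item The tools SyPer and SyRep~\cite{GLSS24a,GLSS24b} synthesize $f$-resilient rules for a given network and a given~$f$, using exponential time in the worst case. \emph{Verifying} given rules is coNP-complete~\cite{BCH26}. This has no bearing on deciding whether good rules exist, as the case of perfect resilience shows. To our knowledge, no hardness result for existence was known for any~$f$.

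\item Most constructions use \emph{skipping}, where a node has one priority list per in-port and picks the first link in it that has not failed. It has been a long-standing open question whether skipping reduces the achievable resilience~\cite{CNM17,FHP21,BCH26}. It does not for perfect resilience~\cite{BS26}, nor for guarantees that hold throughout a graph class closed under subdivision~\cite{FHP21}.
\end{itemize}

We now make the model precise. A \df{rooted graph}~$(G,t)$ is a simple undirected graph~$G=(V,E)$ with~$n$ nodes and a target~$t \in V$. Let~$E_v$ be the set of links at~$v$. A \df{forwarding pattern}~$\pi$ has a function~$\pi_v$ for each node~$v \neq t$. It maps an in-port in~$E_v \cup \{\bot\}$ and a set~$F_v \subsetneq E_v$ of failed links to a link in~$E_v \setminus F_v$. The in-port~$\bot$ is used for a packet that starts in~$v$. Given a set~$F \subseteq E$ of failed links and a starting node~$s$, we obtain the \df{routing} by applying these functions with~$F_v = F \cap E_v$ until~$t$ is reached. The pattern is \df{$f$-resilient} if the routing reaches~$t$ whenever~$|F| \leq f$ and~$s$ is connected to~$t$ in~$G \setminus F$. It is \df{skipping} if for each node~$v$ and each in-port there is an ordering of~$E_v$ such that~$\pi_v$ returns its first link outside~$F_v$. We study the following two problems.

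\problem{Bounded Resilience}{A rooted graph~$(G,t)$ and an integer~$f$.}{Does~$(G,t)$ have an $f$-resilient forwarding pattern?}
\problem{Bounded Skipping Resilience}{A rooted graph~$(G,t)$ and an integer~$f$.}{Does~$(G,t)$ have an $f$-resilient skipping forwarding pattern?}

\subsection{Our Contribution}

We determine the complexity of both problems for every choice of~$f$. \cref{tab:results} gives an overview. In general, the obvious approach of guessing all rules and checking all failure sets gives the right complexity class.

\begin{restatable}{maintheorem}{thmgeneral}\label{main:general}
\br{} is NEXP-complete. \sbr{} is $\Sigma_2^p$-complete.
\end{restatable}

By the nondeterministic time hierarchy theorem, \br{} is therefore not even in NP. Moreover, unless~$\mathrm{NEXP}=\Sigma_2^p$, no format for rules that has polynomial size and can be evaluated in polynomial time achieves the best resilience on all networks. The problems remain hard for few failures and for approximate solutions.

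\begin{restatable}{maintheorem}{thmfixed}\label{main:fixed}
Both problems are NP-complete for every fixed~$f \geq 2$. For every~$\varepsilon>0$, it is NP-hard to distinguish rooted graphs with an $n^{1-\varepsilon}$-resilient skipping pattern from rooted graphs without any $3$-resilient pattern. Both statements hold even if all nodes except~$t$ have degree at most three.
\end{restatable}

This gap is nearly the largest possible. Such graphs have at most~$3n$ links, so $3n$-resilience is perfect resilience and can be decided in linear time~\cite{BS26}. Finally, skipping does have a price.

\begin{restatable}{maintheorem}{thmskipping}\label{main:skipping}
There are a rooted graph~$(G,t)$ and an integer~$f$ such that~$(G,t)$ has an $f$-resilient forwarding pattern but no $f$-resilient skipping forwarding pattern.
\end{restatable}

\begin{table}[t]
\centering
\begin{tabular}{l l l}
number of failures & general patterns & skipping patterns\\\hline
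$f \leq 1$ & always yes~\cite{FGP12} & always yes~\cite{FGP12}\\
fixed~$f \geq 2$ & \textbf{NP-complete} & \textbf{NP-complete}\\
$f$ in the input & \textbf{NEXP-complete} & $\boldsymbol{\Sigma_2^p}$\textbf{-complete}\\
unlimited & linear time~\cite{BS26} & linear time~\cite{BS26}
\end{tabular}
\caption{The complexity of deciding whether a resilient pattern exists. Bold entries are new.}
\label{tab:results}
\end{table}

\subsection{Our Methods}

The main obstacle is that a reduction only chooses the graph. It cannot prescribe any rule, every link can be used in both directions, and every node is a possible source.

\paragraph{Separating Links.}
A link is \emph{separating} if deleting its two endpoints disconnects the graph. The key idea of Bentert and Schmid~\cite{BS26} is that such links have no influence on perfect resilience, and they delete them to expose the structure of the network. Similar links appear in our construction. Our basic structure is a ladder whose bottom side has many connections to~$t$. The pieces into which failures can break it are outerplanar, and their inner rungs are separating links, so the rungs never trap a packet. Yet detaching a stretch of the top side from the bottom side costs one failure per rung. The rungs also force every $3$-resilient pattern to commit to a single direction for the whole ladder. The top side then acts as a one-way street (\cref{sec:ladders}).

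\paragraph{A Fixed Number of Failures.}
The direction of a ladder is a Boolean variable. Three one-way streets that are joined in a cycle trap a packet if and only if their directions agree. This gives hardness for all~$f \geq 3$ at once. Our argument that ladders are rigid needs three failures, so we use a separate construction for~$f=2$ (\cref{sec:fixed}).

\paragraph{The General Problem.}
With one-way streets, we can connect nodes of high degree by arbitrary directed arcs, each of which becomes usable after a prescribed number of failures. These nodes act as players in a game with private inputs in the sense of Peterson, Reif, and Azhar~\cite{PRA01}. The input of a player is its set of failed links, the in-port of a packet is a question, and the out-port is the answer. The arcs close a forwarding loop within the budget precisely if the players lose (\cref{sec:general}).

\subsection{Future Work}
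Our graphs have small link-connectivity, so they do not address the conjecture that every $k$-link-connected graph is $(k-1)$-resilient~\cite{CNM17}. Our arguments also place the source at many different nodes. They therefore do not carry over to rules that depend on the source, where three failures are the first nontrivial case~\cite{DFS23}.

\section{Overview of Previous Results}

We collect the known results that we rely on, beginning with routing. A node follows the \df{right-hand rule} for a cyclic order of its links if it forwards each packet on the first link after the in-port that has not failed. A packet that starts in the node is treated as if it had arrived on a designated \df{start link}. This is a skipping rule. If the cyclic orders come from a planar embedding, then the packet walks along the boundary of a face of the remaining graph. Since failures only merge faces, one obtains the following.

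\begin{theorem}[\cite{FHP21}]\label{thm:tour}
Let~$U$ be a plane graph with all nodes on the outer face, and let each node follow the right-hand rule for this embedding. Suppose that the walk along the outer face enters~$s$ through its start link. Then, for each set~$F$ of failed links, the routing from~$s$ visits all nodes that are connected to~$s$ in~$U \setminus F$.
\end{theorem}

Bentert and Schmid~\cite{BS26} prove that deleting a separating link from any biconnected graph does not change whether it is perfectly resilient. The pieces of our ladders contain such links. Since these pieces are outerplanar, \cref{thm:tour} is the only formal statement about them that we need. Two further ideas come from earlier work. Subdividing a link hides its failure from its endpoints~\cite{CNM17,FHP21}, and a node whose neighbors may all return the packet has to try them cyclically~\cite{FGP12,FHP21}. \cref{lem:straight,lem:orbit} are versions of these facts that count the failures used.

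We reduce from three problems. In \nae{}, each clause consists of three distinct unnegated variables. We ask for a \df{not-all-equal assignment}, that is, one in which each clause has a true and a false literal. This problem is NP-complete~\cite{Sch78}. A \df{dependency formula} has the form
\[
\Phi = \forall x_1 \dots \forall x_k\ \exists y_1(S_1) \dots \exists y_\ell(S_\ell)\ \varphi,
\]
where~$S_j \subseteq [k]=\{1,\dots,k\}$ and~$\varphi$ is a disjunction of \emph{terms}, each of which is a conjunction of literals. It is true if there are functions~$Y_j \colon \{0,1\}^{S_j} \to \{0,1\}$ such that for each~$\alpha \in \{0,1\}^k$, setting~$x_i=\alpha_i$ and~$y_j=Y_j(\alpha|_{S_j})$ satisfies~$\varphi$.

\begin{theorem}[\cite{CFJ25,Sto76}]\label{thm:dqbf}
Deciding whether a dependency formula is true is NEXP-complete. If all sets~$S_j$ are empty, then it is $\Sigma_2^p$-complete.
\end{theorem}

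The first statement is due to Peterson, Reif, and Azhar~\cite{PRA01} for arbitrary~$\varphi$. We use the version for disjunctive normal form, for which we refer to Cheng et al.~\cite{CFJ25}.

\section{Preliminaries}

A link is \df{active} if it has not failed, and a node \df{sees} the failures of its own links. A \df{hidden link} between two nodes, its \emph{ends}, is a path with three links whose two inner nodes have degree two. These inner nodes are its \df{relays}. To \df{cut} a hidden link means to fail its middle link. The ends do not see this failure. A packet that is sent into a cut hidden link comes back, and a packet that starts in one of its relays moves to the adjacent end.

A \df{toll} is a node with two hidden links and one ordinary link to~$t$. Fix a forwarding pattern. A node of degree two is \df{straight} if, when it sees no failure, it forwards packets from each of its links to the other. A toll is straight if it does the same when exactly its link to~$t$ fails. A node of degree three is \df{circular} if, when it sees no failure, it permutes its three links cyclically.

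Given a set of failed links, a \df{circuit} is a cyclic sequence of distinct directed active links that avoids~$t$ and in which the pattern forwards from each link to the next. A routing that goes on forever eventually repeats a circuit. Two circuits that share a directed link are equal. In particular, if two different circuits traverse the same hidden link, then they do so in opposite directions. A packet that starts in one of its relays then joins one of the two.

\begin{observation}\label{obs:two}
Let~$\pi$ be $f$-resilient and let at most~$f$ links fail. Then no hidden link that is still connected to~$t$ is traversed by two different circuits.
\end{observation}

\section{Structures Forcing the Right-Hand Rule}

In this section, we prove three lemmas that restrict every resilient pattern. The first one deals with nodes that have two active links.

\begin{lemma}\label{lem:straight}
Let~$G$ be connected without cut nodes other than~$t$, and let~$\pi$ be $2$-resilient. Then each toll is straight. So is each node of degree two whose neighbors differ from~$t$ and have degree at most three.
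\end{lemma}
\begin{proof}
Let~$w$ be such a node and let~$a,b \neq t$ be its neighbors. Suppose that~$w$ returns packets from~$a$ to~$a$. Fail all links at~$a$ except~$\{a,w\}$, and fail~$\{w,t\}$ if~$w$ is a toll. These are at most two links, and a packet from~$a$ alternates between~$a$ and~$w$. If~$w$ has degree two, then a path from~$b$ to~$t$ in~$G-a$ avoids~$w$. If~$w$ is a toll, then a path from~$b$ to~$t$ in~$G-w$ avoids the relay~$a$. So~$a$ is still connected to~$t$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let~$\pi$ be $f$-resilient and let~$Z \subseteq V \setminus \{t\}$ induce a connected graph. Suppose that~$Z$ is attached to the rest of~$G$ by exactly~$d$ hidden links, where~$2 \leq d \leq f+1$, and that their other ends are connected to~$t$ in~$G-Z$. If no node in~$Z$ sees a failure, then a packet that enters~$Z$ through a hidden link~$h$ leaves it through some hidden link~$g(h)$, and~$g$ is a cyclic permutation of the~$d$ hidden links.
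\end{lemma}
\begin{proof}
Consider the sequence~$h,g(h),g(g(h)),\dots$ for as long as it is defined. If it misses one of the~$d$ hidden links, then cut the at most~$f$ hidden links in it. A packet that starts in the relay of~$h$ next to~$Z$ never gets beyond the relays next to~$Z$, although the missed link connects it to~$t$. Hence, the sequence contains all~$d$ hidden links for every~$h$, which proves the claim.
\end{proof}

Next, let~$C$ be a cycle in~$G-t$ all of whose nodes are straight or circular, and fix a direction of~$C$. A circular node is \df{forward} if it sends packets from its predecessor to its successor. Otherwise, it is \df{backward}. A backward node sends packets from its predecessor to its third link, from its third link to its successor, and from its successor to its predecessor. Reversing~$C$ exchanges the two kinds. We count tolls as straight nodes only, and we call~$C$ \df{uniform} if only one kind occurs. Once the links between its tolls and~$t$ fail, $C$ is a circuit in one of its directions if and only if it is uniform.

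\begin{lemma}\label{lem:balance}
Let~$\pi$ be $f$-resilient and let~$C$ be as above with~$\tau$ tolls. Suppose that the third link of each circular node of~$C$ belongs to a hidden link whose other end is connected to~$t$ in~$G-C$. If~$C$ is not uniform, then it has more than~$f-\tau$ nodes of each kind.
\end{lemma}
\begin{proof}
By symmetry, suppose that there are at most~$f-\tau$ backward nodes. Cut their third hidden links and fail the links between the tolls of~$C$ and~$t$. Start a packet in a relay of a cut hidden link next to a backward node. It enters~$C$ and travels around it forever, since it returns from each cut hidden link and is then sent to the successor. The third link of a forward node still connects it to~$t$, a contradiction.
\end{proof}

\section{Ladders: One-Way Streets from Separating Links}\label{sec:ladders}

We now introduce the graphs that are used in all reductions with~$f \geq 3$. We first show which behavior they force, and then how this behavior can fail. Fix~$f \geq 3$ throughout the section.

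\subsection{Ladder Networks}

A \df{ladder} has nodes~$a_i,b_i,c_i$, where~$i$ ranges over the integers modulo some~$L$. The \df{rung}~$\{a_i,b_i\}$ is an ordinary link. The node~$c_i$ has hidden links to~$b_i$, to~$b_{i+1}$, and to~$t$. There is also a \df{top path} from~$a_i$ to~$a_{i+1}$. Together with two rungs and the path through~$c_i$, it forms a cycle called a \df{cell}. There are three types of cells, shown in \cref{fig:ladder}.
\begin{itemize}
\item In an \df{open} cell, the top path is one hidden link.
\item In a \df{closed} cell, it consists of two hidden links, whose common end has a hidden link to~$t$.
\item In a \df{junction cell}, it also consists of two hidden links. Their common end is a \df{junction}. It has a third hidden link, its \df{lead}, to a node other than~$t$ outside all ladders.
\end{itemize}
A ladder has at least two junctions. Between consecutive junction cells lies a \df{gap} of~$2f+1$ cells, which are either all open or all closed. We call the gap open or closed accordingly.

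\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=2pt,fill=white}]
\foreach \i in {0,...,4}{
 \node[v] (a\i) at (2.6*\i,1.3) {}; \node[v] (b\i) at (2.6*\i,0) {};
 \draw[line width=2pt] (a\i)--(b\i);}
\foreach \i/\j in {0/1,1/2,2/3,3/4}{
 \node[v] (c\i) at (2.6*\i+1.3,0) {};
 \draw (b\i)--(c\i)--(b\j); \draw (c\i)--++(0,-.6) node[below]{$t$};}
\node[v,fill=blue!20] (d2) at (6.5,1.3) {}; \node[v] (d3) at (9.1,1.3) {};
\draw (a0)--(a1)--(a2)--(d2)--(a3)--(d3)--(a4);
\draw (d2)--++(0,.6) node[above]{lead}; \draw (d3)--++(0,.6) node[above]{$t$};
\node at (1.3,.65) {open}; \node at (3.9,.65) {open};
\node at (6.5,.65) {junction}; \node at (9.1,.65) {closed};
\draw[->,blue,thick] (0,1.6)--(5.8,1.6);
\end{tikzpicture}
\caption{Part of a ladder. Thick lines are rungs and thin lines are hidden links. The arrow shows the direction of the ladder.}
\label{fig:ladder}
\end{figure}

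A \df{ladder network} consists of~$t$, some ladders, and the nodes in which the leads end. Each of the latter is a \df{crossing}, which has two leads and no other links, or a \df{hub}. Each hub has one or more disjoint \df{bundles}, which are cyclically ordered sets of~$f+1$ of its leads. A hub is a \df{player} or a \df{sensor}. A sensor has one bundle and one further ordinary link, its \df{sensor link}, which goes to a player. There are no other links.

Suppose that each ladder is given one of its two \df{directions} (increasing or decreasing~$i$). A forwarding pattern is \df{standard} for these directions if the following holds.
\begin{itemize}
\item All nodes except hubs follow the right-hand rule. The cyclic orders are the unique ones for which, without failures, each cell is a circuit that traverses its top path against the direction of the ladder. The start link of a node is a link through which no such circuit enters it. It exists because each node has more links than cells.
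\item A hub sends a packet that arrives through a lead of a bundle to the next active lead of that bundle. It sends each other packet to an active lead of one of its bundles, except that a player may use a sensor link instead. Here, a lead counts as active if its link at the hub is.
\end{itemize}
Without failures, a packet on the top side that moves in the direction of the ladder behaves as follows. It passes through open cells, is sent to~$t$ in a closed cell, and is sent into the lead at a junction. A packet that comes out of a lead continues in the direction of the ladder.

\subsection{Every Resilient Pattern Chooses Directions}

\begin{proposition}\label{prop:force}
Let~$\pi$ be a $3$-resilient pattern for a ladder network. Then all crossings and all relays on their leads are straight. Moreover, the ladders have directions such that each node on a cell that sees no failure forwards arriving packets as in a standard pattern.
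\end{proposition}
\begin{proof}
We first check the connectivity assumptions of the three lemmas. Each cell has its own hidden link to~$t$, and each crossing or hub has leads to at least two different cells. Hence, after deleting the nodes of one cell, all other nodes are connected to~$t$. Each node of degree three on the cell has a hidden link that leaves the cell. So the same holds after deleting one such node or both ends of a rung. Relays, crossings, and hubs are not cut nodes either.

By \cref{lem:straight}, the crossings, the relays on their leads, and the relays on cells are straight. By \cref{lem:orbit}, each ladder node with three hidden links is circular. Now let~$\{u,v\}$ be a rung. \cref{lem:orbit} with~$Z=\{u,v\}$ yields a cyclic permutation~$g$ of four hidden links. Some packet enters~$Z$ at~$v$ and leaves it at~$u$, so~$u$ forwards from the rung to one of its hidden links~$h$. Symmetrically, $v$ does not return packets to the rung. Some packet enters at~$u$ and leaves at~$v$, and~$g$ is injective. Thus, $u$ forwards from exactly one of its hidden links to the rung. From the other one, it forwards neither to~$h$ (as~$g$ is injective) nor back (as~$g$ has no fixed point). Hence, $u$ forwards from~$h$ to its second hidden link and from there to the rung. So~$u$ is circular, and by symmetry so is~$v$.

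A cell has at most six circular nodes and no tolls, so it is uniform by \cref{lem:balance}. It is therefore a circuit in one direction. Adjacent cells are different circuits and thus traverse their common rung in opposite directions. Hence, all cells of a ladder traverse their top paths the same way. We give the ladder the opposite direction. As one transition determines a circular node, the claim follows.
\end{proof}

\subsection{How a Standard Pattern Can Fail}

Fix a standard pattern and a set~$F$ of at most~$f$ failed links. Each gap leads from one junction to the next in the direction of its ladder. A \df{loop} is a nonempty cyclic sequence of distinct open gaps with the following property. Whenever a gap ends in~$p$ and the next one begins in~$q$, one of three things happens.
\begin{itemize}
\item The loop \df{stays}: we have~$q=p$.
\item The loop \df{crosses}: $p$ and~$q$ are the two junctions of a crossing.
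\item The loop \df{visits a hub}: the lead of~$p$ ends in a hub, and the lead of~$q$ belongs to the bundle into which packets from the lead of~$p$ are sent under~$F$, possibly by way of a sensor link.
\end{itemize}
The \df{cost} of a loop is the number of crossings that have a junction at which the loop stays. The next proposition reduces arbitrary failures and arbitrary sources to loops.

\begin{proposition}\label{prop:loop}
Let~$\pi$ be standard and let~$|F| \leq f$. Suppose that~$s$ is connected to~$t$ in~$G \setminus F$, but the routing from~$s$ does not reach~$t$. Then there is a loop whose cost plus the number of failed sensor links is at most~$f$.
\end{proposition}
\begin{proof}
Let~$W$ be the circuit that the routing eventually repeats. The right-hand rule permutes the active links of a node. So at a node that is not a hub, an outgoing link of~$W$ is only reached from its predecessor on~$W$. Going back along the routing, we obtain the following.
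\begin{equation}\label{eq:pure}
\text{If~$W$ contains no hub, then the routing follows~$W$ from its first step.}
\end{equation}
Consequently, $W$ is not the circuit of a cell. Otherwise, the link through which this circuit enters~$s$ would be active and would directly precede the first link of the routing in the cyclic order at~$s$. It would then be the start link of~$s$, which we excluded.

Regard the hidden links from a cell to~$t$ as part of that cell. Each link belongs to at most two cells, so each gap has a cell without failed links. Choose one such cell per gap and call it a \df{gate}. Consider a link of a gate that is not a rung, together with a direction. It lies on the circuit of the cell, on a walk inside the gate that the pattern follows to or from~$t$, or on the top path of an open gate in the direction of the ladder. Only the last case can occur on~$W$. Thus, $W$ can enter a gate only to pass along its top path, in the direction of the ladder, and only if the gate is open.

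Delete~$t$, the crossings, the hubs, and all of each gate except for its two rungs. The rest falls apart into \df{segments}, one per junction. We regard the entire lead of the junction and the hidden links from the segment to~$t$ as part of the segment. Different segments share no links.

We claim that~$W$ passes a gate. Suppose that it does not. If~$W$ contains a hub, then the packet is sent into a bundle. From each segment it enters, it can only return through the same lead, so it tries all active leads of the bundle. One of these~$f+1$ segments has no failed link. There, the packet moves along the top side until it enters a gate or is sent to~$t$, a contradiction.

So~$W$ contains no hub. By~\eqref{eq:pure}, the whole routing lies in a single segment or in two segments and the crossing that joins them. Let~$U$ be this part of the graph, where each link to~$t$, to a hub, or into a gate is redirected to a new leaf. A segment is a chain of cells with pendant paths. Hence, the cyclic orders embed~$U$ in the plane such that the cells are the inner faces and all nodes lie on the outer face. As~$s$ is connected to~$t$ in~$G \setminus F$, it is connected to a new leaf in~$U \setminus F$. By the choice of start links and \cref{thm:tour}, the routing reaches a new leaf. This contradiction proves the claim.

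List the gaps whose gates~$W$ passes, in order. They are open and distinct. After such a gate, $W$ enters the segment of a junction~$p$. If the lead of~$p$ ends in a crossing, then the next gate is the one after~$p$ or the one after the other junction of the crossing. The former requires a failed link in one of these two segments. If the lead of~$p$ ends in a hub, then either~$W$ passes the gate after~$p$ without reaching the hub, or it is sent into a bundle. In the latter case, it tries leads of this bundle until it passes the gate after one of their junctions. We have thus found a loop. Each crossing that contributes to its cost has a failed link in its own two segments, and segments contain no sensor links.
\end{proof}

\section{A Fixed Number of Failures}\label{sec:fixed}

This section proves the following theorem.

\thmfixed*

For fixed~$f$, only the rules for at most~$f$ failed links matter. They have polynomial size and can be checked against all sets of at most~$f$ failures in polynomial time. So both problems are in NP. Hardness follows from \cref{prop:three,prop:two} below.

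\subsection{Three or More Failures}

\begin{proposition}\label{prop:three}
Given an instance~$\psi$ of \nae{} with~$m$ clauses and an integer~$f \geq 3$, we can construct in time polynomial in~$mf$ a rooted graph with~$O(mf)$ nodes in which all nodes except~$t$ have degree at most three. If~$\psi$ is a yes-instance, then the graph has an $f$-resilient skipping pattern. Otherwise, it has no $3$-resilient pattern.
\end{proposition}
\begin{proof}
We build a ladder network without hubs. Each variable gets a ladder with two consecutive junctions~$p,q$ (in increasing order) for each of its occurrences. The gap from~$p$ to~$q$ is open, and all other gaps are closed. For a clause whose occurrences have junctions~$p_i,q_i$ with~$i \in [3]$, we join~$q_i$ and~$p_{i+1}$ by a crossing, where~$p_4=p_1$. We identify the two directions of a ladder with the two truth values.

Take a standard pattern for a not-all-equal assignment. It is skipping. A loop cannot stay anywhere, since each junction lies next to only one open gap. So a loop crosses after each gap, and hence it runs through the three open gaps of one clause. This requires the three ladders to have the same direction. Thus, there is no loop, and the pattern is $f$-resilient by \cref{prop:loop}.

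Conversely, take the directions that \cref{prop:force} provides for a $3$-resilient pattern. If the three ladders of a clause have the same direction, then its three open gaps and its crossings yield a circuit without any failures. The top path of an open cell then lies on this circuit and on the circuit of the cell. This contradicts \cref{obs:two}.
\end{proof}

For the gap in \cref{main:fixed}, let~$c \geq 3$ be a constant integer with~$n \leq cmf$ and choose~$f=(cm)^{\lceil 1/\varepsilon \rceil}$. Then~$n \leq f^{1+\varepsilon}$ and therefore~$f \geq n^{1-\varepsilon}$.

\subsection{Two Failures}

With two failures, \cref{lem:balance} makes a cycle with four circular nodes uniform. We need variables with three occurrences, and hence six nodes. We exclude an even split of these six nodes by a parity argument.

\begin{proposition}\label{prop:two}
Given an instance~$\psi$ of \nae{}, we can construct in polynomial time a rooted graph in which all nodes except~$t$ have degree at most three. If~$\psi$ is a yes-instance, then the graph has a $2$-resilient skipping pattern. Otherwise, it has no $2$-resilient pattern.
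\end{proposition}
\begin{proof}
We first rewrite~$\psi$, using that a not-all-equal clause~$(x,\neg y)$ expresses~$x=y$. By repeating clauses, we may assume that each variable occurs at least twice. Give each occurrence its own variable, and join the copies~$x_1,\dots,x_d$ of a variable cyclically by clauses~$(x_i,\neg x_{i+1})$. In the resulting formula~$\psi'$, each variable occurs exactly three times. For each occurrence of a variable~$x$ in~$\psi'$, we now introduce variables~$x'$ and~$x''$ and replace this occurrence by~$x''$. We add the \df{light} clause~$(x,\neg x')$ and the \df{buffer} clause~$(x',\neg x'')$. The final formula~$\psi''$ has a not-all-equal assignment if and only if~$\psi$ does.

\emph{Construction.}
A variable with~$d \in \{2,3\}$ occurrences in~$\psi''$ gets a cycle of~$2d$ hidden links with a reference direction. We again call this cycle a cell. It is a \emph{square} or a \emph{hexagon}. Every second hidden link of the cell is assigned to one occurrence and is called its \df{side}. We direct a side along the reference direction if the literal is positive and against it otherwise. For each clause, we join the head of each of its sides to the tail of the cyclically next one by a \df{connection}. The resulting cycle is the \df{ring} of the clause. A connection is either a hidden link or two hidden links that meet in a toll. The ring of a light clause has one toll, and each other ring has two.

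All nodes except~$t$ have degree at most three. Each side touches a connection with a toll, and each cell has at least two sides. So after deleting a cell, a ring, or a single node other than~$t$, all other nodes are still connected to~$t$. Hence, \cref{lem:straight,lem:orbit,lem:balance} apply.

\emph{From a pattern to an assignment.}
Let~$\pi$ be $2$-resilient. All relays and tolls are straight, and the remaining nodes other than~$t$ are circular. By \cref{lem:balance}, each square is uniform. No ring is uniform: otherwise, after failing the links between its at most two tolls and~$t$, it would be a circuit that shares a side with a square, contradicting \cref{obs:two}.

Direct a cell and a ring such that they agree on their common side. Then each end of this side is forward for exactly one of the two cycles. So the two ends are of the same kind for the ring if and only if they are of the same kind for the cell. A light ring has four circular nodes and one toll, so by \cref{lem:balance} it has two nodes of each kind. Its two nodes on the square are of the same kind, and hence so are its two nodes on the hexagon. It follows that each hexagon has an even number of forward nodes. A hexagon that is not uniform would have exactly three by \cref{lem:balance}. Thus, all cells are uniform.

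Set a variable to true if its cell is a circuit in the reference direction. The ends of a side are then backward for the ring if and only if the literal is true. As no ring is uniform, this is a not-all-equal assignment.

\emph{From an assignment to a pattern.}
Given a not-all-equal assignment, we use the right-hand rule with the cyclic orders that make each cell a circuit in the corresponding direction. The start link of a node is one through which this circuit does not enter it. A toll uses its link to~$t$ if possible and follows the right-hand rule on its other two links otherwise. This pattern is skipping, and no ring is uniform.

Suppose that~$|F| \leq 2$ and that~$s$ is connected to~$t$ in~$G \setminus F$, but the routing from~$s$ does not reach~$t$. Let~$T$ be the set of tolls whose link to~$t$ fails. Split each other toll of~$G-t$ into two leaves, and let~$U$ be the component of~$s$ in the result. The routing follows the right-hand rule in~$U \setminus F$ and never visits a leaf, although it is connected to one. Let~$U^*$ be the multigraph whose nodes are the cells of~$U$ and whose links are the unsplit connections.

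Each cycle of~$U^*$ corresponds to a ring. Indeed, any other cycle would yield a closed trail in the incidence graph of~$\psi'$, which is simple and bipartite. It would therefore use connections of at least four buffer clauses, and each of these has a toll. If~$U^*$ has no cycle, then the cyclic orders embed~$U$ with the cells as inner faces and all nodes on the outer face. This contradicts \cref{thm:tour}. So~$U$ contains a ring, and we distinguish two cases.

If~$|T|=2$, then no link of~$U$ fails. The routing is a circuit~$W$ other than a cell. Whenever it enters a cell, it traverses one hidden link against the circuit of the cell and leaves through the next connection. So the connections of~$W$ form a connected subgraph of~$U^*$ with minimum degree at least two. If~$U$ contains only one ring, then this subgraph is that ring. Otherwise, $U$ contains two light rings and all other tolls are split. The two rings then share a hexagon, and the subgraph lies in their union. Only one hidden link of the hexagon joins their sides, and~$W$ can use it in only one direction. So again~$W$ uses the connections of just one ring. Between them, it uses the sides of this ring. The ring is thus a circuit, but it is not uniform, a contradiction.

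If~$|T|=1$, then~$U$ contains exactly one ring, which is light, and at most one link~$e$ of~$U$ fails. Without the connection that contains the toll, the cyclic orders embed~$U$ with a single face other than the cells. The connection splits this face into two, and the packet starts in one of them. As the ring is not uniform, this face uses the side of one cell of the ring and runs around the other cell. There, it visits two leaves that are attached to this cell by different hidden links. For the square, they come from its buffer clause, and for the hexagon, they come from its other two light clauses.

If~$e$ does not exist or is not a bridge of~$U$, then the face at most merges with another one, and the routing visits a leaf. If~$e$ is a bridge that does not separate~$s$ from the ring, then the routing follows the part of the face on its side of~$e$. This part contains one of the two leaves. Finally, if~$e$ separates~$s$ from the ring, then \cref{thm:tour} applies to the component of~$s$ in~$U \setminus e$. In each case, the routing visits a leaf, a contradiction.
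\end{proof}

\section{The General Problem}\label{sec:general}

We now turn to instances in which~$f$ is part of the input. We first show how to build weighted arcs from gaps and crossings. We then give one reduction from which both remaining theorems follow.

\subsection{Building Weighted Arcs}

A \df{terminal} is a junction whose lead ends in a hub. A \df{wire} is an ordered pair of junctions, and it will later become an open gap. Two wires \df{meet} at a crossing if the first one ends and the second one begins in a junction of this crossing. As for loops, this is a stay if the two junctions coincide.

\begin{lemma}\label{lem:wiring}
Let a set of terminals and~$M$ arcs between them be given, each with an integer cost of at least~$2\lceil \log_2 M \rceil$. In time polynomial in the number of terminals and the total cost, we can construct crossings with their junctions and a set of wires such that the following holds.
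\begin{enumerate}
\item The wires form disjoint directed paths.
\item Each arc has a \df{route}, which is a sequence of wires from its tail to its head in which consecutive wires meet at pairwise different crossings. The number of stays on the route is the cost of the arc. Routes of arcs with different tails and different heads share no crossing.
\item Consider a cyclic sequence of distinct wires in which each wire either meets the next one at a crossing, or ends in a terminal while the next one begins in a terminal. Then the sequence consists of routes of arcs with pairwise different tails and pairwise different heads.
\end{enumerate}
\end{lemma}
\begin{proof}
We use a crossing with junctions~$u,u'$ in four ways. In each of them, a wire enters~$u$. In a \emph{fork}, wires leave~$u$ and~$u'$. In a \emph{join}, a second wire enters~$u'$ and a wire leaves~$u$. In a \emph{unit}, a wire leaves~$u$. In a \emph{jumper}, a wire leaves~$u'$.

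From each terminal with outgoing arcs, one wire leads into a binary tree of forks of depth at most~$\lceil \log_2 M\rceil$ with one outgoing wire per arc. For a single arc, the tree is just this wire. Symmetrically, the incoming arcs of a terminal are collected by a tree of joins. For each arc, we connect its two wires by one jumper and a number of units in series. The route stays at most~$2\lceil \log_2 M\rceil$ times in the two trees and once in each unit. So we can choose the number of units to match the cost. This gives the second statement.

Each junction has at most one incoming and one outgoing wire. A directed cycle of wires would have to stay at a jumper, which is impossible. This gives the first statement. A sequence as in the third statement can only move from a terminal through its tree of forks, the middle part of an arc, and a tree of joins to the head of that arc. Two routes with the same tail or the same head share a wire, so they cannot both occur.
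\end{proof}

\subsection{The Reduction}

Let~$\Phi$ be a dependency formula with~$k \geq 1$ universal variables and~$m \geq 1$ nonempty terms. Let~$S_0=[k]$ and~$K=\sum_{j=0}^{\ell}|S_j|$. We construct a ladder network~$G_\Phi$ and a number~$f$.

\paragraph{Hubs.}
There are players~$h_0,\dots,h_\ell$. For each~$i \in S_j$ and~$b \in \{0,1\}$, the player~$h_j$ has a sensor~$z_{j,i,b}$. A failure of its sensor link will stand for~$x_i=b$. We identify each terminal with its lead. The terminals outside of bundles are called \df{entries}. Each entry belongs to a player~$h_j$, has two \df{answer bundles}, and is of one of three types.
\begin{itemize}
\item An \df{$x$-question} with label~$(j,i,b)$ has a yes-bundle at~$h_j$. Its no-bundle is the bundle of the sensor~$z_{j,i,b}$.
\item A \df{$y$-question} with label~$(j,b)$ has a yes-bundle and a no-bundle at~$h_j$.
\item For each~$j \geq 1$, there is one \df{reference entry}~$\mu_j$ with bundles~$B_{j,0}$ and~$B_{j,1}$ at~$h_j$.
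\end{itemize}
Each bundle at a player belongs to exactly one entry.

The questions are arranged in a cyclic sequence of~$k+m$ \df{stages}. A stage consists of \df{branches}, and a branch is a sequence of questions that occur in no other branch. The stage of~$x_i$ has one branch for each~$b \in \{0,1\}$. This branch contains an $x$-question with label~$(j,i,b)$ for each~$j$ with~$i \in S_j$. The stage of a term has one branch for each of its literals, consisting of a single question. If~$b$ is the value that makes the literal false, then the label is~$(0,i,b)$ for a literal of~$x_i$ and~$(j,b)$ for a literal of~$y_j$. The \df{successor} of a question is the next question in its branch. The successors of the last question in a branch are the first questions of all branches in the next stage. A \df{round} consists of one branch from each stage. Every round contains exactly~$K+m$ questions.

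\paragraph{Arcs.}
Let~$N$ be the total number of entries and bundles, and set
\[
\Lambda=N+100, \qquad r=(K+m)\Lambda, \qquad f=r+K .
\]
An arc from a bundle stands for one arc from each of its terminals. There are three types of arcs.
\begin{itemize}
\item \df{Test arcs} of cost~$\Lambda$ lead from the yes-bundle of each question to each of its successors.
\item For each $y$-question~$v$ with label~$(j,b)$, \df{check arcs} of cost~$\Lambda$ lead from the no-bundle of~$v$ to~$\mu_j$, and check arcs of cost~$r-\Lambda$ lead from~$B_{j,b}$ to~$v$.
\item For each entry~$v$ of~$h_j$, a \df{lock} of cost~$r$ leads to~$v$ from each terminal of~$h_j$ or its sensors, except from~$v$ and from the answer bundles of~$v$.
\end{itemize}
Every arc ends in an entry and costs at least~$\Lambda>K$. Since~$K+m \leq N$, we have~$f+1 \leq \Lambda^2$. So there are at most~$\Lambda^3$ terminals and~$M \leq 2\Lambda^6$ arcs. As~$\Lambda \geq 100$, it follows that~$2\lceil\log_2 M\rceil \leq 12\log_2\Lambda+4 \leq \Lambda$. Hence, \cref{lem:wiring} applies.

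\paragraph{The Ladder.}
We cannot prescribe the direction of a ladder, so we take two disjoint copies of all hubs, crossings, junctions, and wires. We place all junctions on a single ladder, one path of wires after the other. Paths of the first copy are placed in increasing order and paths of the second copy in decreasing order. A gap is open if it corresponds to a wire and closed otherwise. For either direction of the ladder, the gaps of one copy point along its wires and those of the other copy point against them. We call these the \df{aligned} and the \df{reversed} copy. This completes~$G_\Phi$, and the construction takes polynomial time.

\begin{lemma}\label{lem:complete}
If~$\Phi$ is true, then~$(G_\Phi,t)$ has an $f$-resilient pattern. If in addition~$S_1,\dots,S_\ell$ are empty, then it has an $f$-resilient skipping pattern.
\end{lemma}
\begin{proof}
Let~$Y_1,\dots,Y_\ell$ witness that~$\Phi$ is true. Fix a direction of the ladder. We define a standard pattern that uses the same rules in both copies. Suppose that the failed sensor links at~$h_j$, where~$j \geq 1$, are exactly those of the sensors~$z_{j,i,\alpha_i}$ for some~$\alpha \in \{0,1\}^{S_j}$. Then~$h_j$ sets~$\beta_j=Y_j(\alpha)$, and otherwise it sets~$\beta_j=0$. Packets from entries are forwarded as follows.
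\begin{itemize}
\item From an $x$-question with label~$(j,i,b)$, they go to~$z_{j,i,b}$ if this sensor link is active and into the yes-bundle otherwise.
\item From a $y$-question with label~$(j,b)$, they go into the yes-bundle if~$b=\beta_j$ and into the no-bundle otherwise.
\item From~$\mu_j$, they go into~$B_{j,\beta_j}$.
\end{itemize}
A packet that starts in a hub or arrives on a sensor link is sent into a fixed bundle of this hub. In each case, we take the first active lead of the bundle in a fixed order, which exists if at most~$f$ links fail. If~$S_1,\dots,S_\ell$ are empty, then each~$\beta_j$ is a constant and all these rules can be written as priority lists.

Suppose that the pattern is not $f$-resilient. By \cref{prop:loop}, there are a set of failures and a loop whose cost plus the number of failed sensor links is at most~$f=r+K$. The loop lies in one copy. By \cref{lem:wiring}, it is a cyclic sequence of arcs, traversed backwards if the copy is reversed, and its cost is the sum of their costs. This sum is less than~$r+\Lambda$. In particular, a lock can only occur as the only arc of the loop.

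Assume that the loop lies in the reversed copy. After the tail of one arc, it continues with the head of the next one, which is an entry. A visit to a hub always ends in a bundle, so the loop stays at each terminal. Thus, all its arcs have entries as tails and are locks. The loop is therefore a single lock from an entry to itself, but there is no such lock.

So the loop lies in the aligned copy. After an arc with head~$v$, the next arc starts in~$v$ or in the answer bundle that the pattern chooses for~$v$. No lock leads from there to~$v$, so the loop contains no lock. As only locks leave entries, the loop always continues in the chosen answer bundle.

Assume that the loop contains a check arc. An arc into~$\mu_j$ is followed by an arc from~$B_{j,\beta_j}$, and an arc from~$B_{j,0}$ or~$B_{j,1}$ is preceded by an arc into~$\mu_j$. Two such arcs cost~$r$ together and hence form the whole loop. One of them ends in a $y$-question~$v$ with label~$(j,\beta_j)$, and the other starts in a no-bundle. But the pattern chooses the yes-bundle for~$v$, a contradiction.

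Hence, the loop consists of test arcs. It contains a round in which the yes-bundle is chosen for each question. Its cost is at least~$r$, so at most~$K$ sensor links fail. The branches of the round in the first~$k$ stages define some~$\alpha \in \{0,1\}^k$, and the~$K$ sensor links of all~$z_{j,i,\alpha_i}$ have failed. So no other sensor link has failed, and~$\beta_j=Y_j(\alpha|_{S_j})$ for each~$j \geq 1$. The branches in the last~$m$ stages now exhibit a false literal in each term for~$x=\alpha$ and~$y=\beta$. This contradicts the choice of~$Y_1,\dots,Y_\ell$.
\end{proof}

For the converse, let~$\pi$ be any $f$-resilient pattern. \cref{prop:force} gives the ladder a direction, and from now on we only consider the aligned copy. For~$\alpha \in \{0,1\}^k$, let~$X_\alpha$ be the set of the~$K$ sensor links of all~$z_{j,i,\alpha_i}$. Fail~$X_\alpha$ and send a packet from an entry~$v$ of~$h_j$ into its lead. Let~$\out(v,\alpha)$ be the next junction that the packet reaches.

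This junction exists and differs from~$v$. Otherwise, we additionally fail the two links of~$v$ on the ladder and start a packet in~$v$. With these~$K+2 \leq f$ failures, it never reaches another junction, although~$v$ is connected to~$t$ through~$h_j$. Before reaching~$\out(v,\alpha)$, the packet only visits~$h_j$, its sensors, and relays on their leads. Hence, $\out(v,\alpha)$ only depends on~$v$ and~$\alpha|_{S_j}$, and it does not change if leads of crossings are cut. We say that a question~$v$ is \df{affirmed} under~$\alpha$ if~$\out(v,\alpha)$ lies in its yes-bundle.

\begin{lemma}\label{lem:sound}
The following holds for each~$\alpha \in \{0,1\}^k$.
\begin{enumerate}
\item For each entry~$v$, the terminal~$\out(v,\alpha)$ lies in an answer bundle of~$v$. We may thus define~$Y_j(\alpha|_{S_j})$ as the value~$b$ with~$\out(\mu_j,\alpha) \in B_{j,b}$.
\item All questions with a label~$(j,i,\alpha_i)$ or~$(j,Y_j(\alpha|_{S_j}))$ are affirmed under~$\alpha$.
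\item Each round contains a question that is not affirmed under~$\alpha$.
\end{enumerate}
Consequently, $Y_1,\dots,Y_\ell$ witness that~$\Phi$ is true.
\end{lemma}
\begin{proof}
Call a cyclic sequence~$v_1,\dots,v_d$ of distinct entries \emph{cheap} if the terminals~$\out(v_i,\alpha)$ are distinct and there are arcs from each~$\out(v_i,\alpha)$ to~$v_{i+1}$ with total cost at most~$r$. We claim that no cheap sequence exists. Otherwise, fail~$X_\alpha$ and cut the lead of each junction at which one of the routes of these arcs stays. These are at most~$K+r=f$ failures, and no node on a cell sees them. The routes share no crossing. By \cref{prop:force}, a packet that comes out of the lead of~$\out(v_i,\alpha)$ therefore follows the route to~$v_{i+1}$. It enters the lead of~$v_{i+1}$ and comes out at~$\out(v_{i+1},\alpha)$. So we have a circuit that traverses the top path of an open cell in the direction of the ladder. The cell is a second circuit through this hidden link, contradicting \cref{obs:two}.

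If the first statement failed for~$v$, then~$v$ alone would be a cheap sequence by way of a lock. For the second statement, the no-bundle of an $x$-question with label~$(j,i,\alpha_i)$ lies behind a failed sensor link, so this question is affirmed. If a $y$-question~$v$ with label~$(j,Y_j(\alpha|_{S_j}))$ was not affirmed, then~$v,\mu_j$ would be a cheap sequence by way of two check arcs. Finally, a round of affirmed questions would be a cheap sequence by way of~$K+m$ test arcs.

Suppose that each term has a false literal for~$x=\alpha$ and~$y_j=Y_j(\alpha|_{S_j})$. The branches for~$\alpha_1,\dots,\alpha_k$ and for these literals form a round. All its questions are affirmed by the second statement, which contradicts the third.
\end{proof}

\thmgeneral*
\begin{proof}
A forwarding pattern has at most exponential size, and we can simulate it for all sets of failed links and all starting nodes in exponential time. So \br{} is in NEXP. A skipping pattern has polynomial size, and a single routing can be simulated in polynomial time until it reaches~$t$ or repeats a directed link. So \sbr{} is in~$\Sigma_2^p$. By \cref{lem:complete,lem:sound}, $\Phi$ is true if and only if~$(G_\Phi,t)$ has an $f$-resilient pattern. If~$S_1,\dots,S_\ell$ are empty, then the same equivalence holds for skipping patterns. Both hardness results now follow from \cref{thm:dqbf}.
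\end{proof}

\subsection{The Price of Skipping}

A general rule can react to the state of a link without using it. A priority list only notices that a link is active by sending the packet across it, and the packet then loses its in-port. The reduction turns this difference into a separation.

\thmskipping*
\begin{proof}
Let~$\Phi=\forall x_1\, \exists y_1(\{1\})\ (x_1 \wedge y_1) \vee (\neg x_1 \wedge \neg y_1)$. This formula is true, so~$(G_\Phi,t)$ has an $f$-resilient pattern by \cref{lem:complete}. Suppose that it has an $f$-resilient skipping pattern, and apply \cref{lem:sound} to it. The only witness for~$\Phi$ is~$Y_1(\alpha)=\alpha$. There are two $y$-questions~$v_0$ and~$v_1$ with labels~$(1,0)$ and~$(1,1)$, one in the stage of each term. Under~$\alpha$, the question~$v_\alpha$ and the branch for~$x_1=\alpha$ are affirmed. Hence, $v_{1-\alpha}$ is not affirmed. It follows that~$\out(v,0) \neq \out(v,1)$ for each of the three entries~$v \in \{\mu_1,v_0,v_1\}$.

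Consider the two walks from such an entry~$v$ to~$\out(v,0)$ and to~$\out(v,1)$. If neither uses a sensor link, then both only visit~$h_1$ and relays that see no failure. In both, $h_1$ always picks the first link in its priority list that is not a sensor link. The walks would then be equal. So for each of the three entries, there is an~$\alpha$ for which the walk leaves~$h_1$ on a sensor link. Two of the entries have the same~$\alpha$. As only one sensor link at~$h_1$ is active under~$X_\alpha$, their walks share a directed link and end in the same terminal. But the answer bundles of the three entries are pairwise disjoint. This contradicts the first statement of \cref{lem:sound}.
\end{proof}

\section{Conclusion}

We determined the complexity of deciding whether a network can be protected against~$f$ link failures by local rules. The two known tractable cases, a single failure and arbitrarily many failures, turn out to be exceptions. Every fixed bound~$f \geq 2$ gives an NP-complete problem, and the general problem is NEXP-complete.

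Several questions remain. We did not attempt to make our instances planar, and planar networks or networks of bounded treewidth might be easier. Our separation shows that skipping loses at least one failure, and it would be interesting to know how large this loss can be. Finally, we do not know whether skipping loses anything when the graph is $k$-link-connected and fewer than~$k$ links fail.

\end{document}
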